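\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\DeclareMathOperator{\Id}{Id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mC}{\mathfrak{C}}
\newcommand{\mR}{\mathfrak{R}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\mg}{\mathfrak{m}^{\gamma}}
\newcommand{\qg}{\mathfrak{q}^{\gamma}}
\newcommand{\pbg}{\mathfrak{p}^{b,\gamma}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\bt}{\tilde b}
\newcommand{\gt}{\tilde\gamma}
\newcommand{\xt}{\tilde x}

\begin{document}

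\title[Linearizing the Maurer-Cartan equation]{Linearizing the Maurer-Cartan equation of a cohomologically incompressible Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tukachinsky's classification of bounding pairs for a null-homologous Lagrangian whose cohomology below the top degree comes from the ambient manifold. An explicit change of variables, built from the classifying map itself, makes the Maurer-Cartan equation linear, so no obstruction theory is needed. The same change of variables handles the real spin case. We also determine which values of the classifying map come from separated pairs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Genus zero open Gromov-Witten invariants, as defined in~\cite{ST2,ST3}, depend on a gauge equivalence class of bounding pairs. One therefore wants a list of these classes. Solomon and Tukachinsky~\cite{ST2} gave such a list for cohomology spheres. Tukachinsky~\cite{T} extended it to null-homologous Lagrangians $L\subset X$ that are cohomologically incompressible, in the sense that $H^*(X;\R)\to H^*(L;\R)$ is onto below the top degree. Her proof builds bounding chains by one induction on energy and gauge equivalences by another, showing at each step that an obstruction class vanishes.

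Here both inductions are replaced by one formula. Hodge theory decomposes a form $b$ on $L$ as
\[
b=eb+dhb+h\,db+\iota Pb,
\]
where $eb$ is a constant, $h$ is a homotopy, $Pb$ lists the integrals of $b$ against closed forms from $X$, and $\iota$ converts this list to a harmonic form. Replace $db$ by the curvature $F(b)$, and $Pb$ by the value $\Phi(b)$ of the classifying map:
\[
\Psi(b):=eb+dhb+hF(b)+\iota\Phi(b).
\]
The map $\Psi$ differs from the identity by a contraction, so it is bijective. Proposition~\ref{prop:lin} shows that $b$ is a bounding chain exactly when $\Psi(b)$ is closed, and that a similar statement holds over an interval. Bounding chains are then obtained by applying $\Psi^{-1}$ to closed forms, and gauge equivalences by applying it to straight lines.

\subsection{Setting}

We work in the setting of~\cite{T}, with the signs of~\cite{ST1}.

\subsubsection{Basic notation}
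Let $(X,\omega)$ be a closed connected symplectic manifold, $\dim X=2n>0$. Let $i:L\hookrightarrow X$ be a closed connected Lagrangian with a relative spin structure $\s$, and in particular an orientation. Let $\Pi=H_2(X,L;\Z)/S_L$, where $S_L$ is a subgroup on which $\omega$ and the Maslov index $\mu$ vanish. Write $\beta_0$ for the zero of $\Pi$ and $\varpi:H_2(X;\Z)\to\Pi$ for the natural map.

\subsubsection{Rings}
The Novikov ring $\Lambda$ consists of the series $\sum_j a_jT^{\beta_j}$ with $a_j\in\R$, $\beta_j\in\Pi$ and $0\le\omega(\beta_j)\to\infty$. Requiring $\beta_j\in\operatorname{Im}\varpi$ defines a subring $\Lambda_c$. Put
\[
R=\Lambda[[s_0,\ldots,s_M,t_0,\ldots,t_N]],\qquad Q=\Lambda_c[[t_0,\ldots,t_N]],
\]
where the variables are graded-commutative of integer degrees and $T^\beta$ has degree $\mu(\beta)$. The valuation $\nu$ is given by $\nu(T^\beta)=\omega(\beta)$ and $\nu(s_j)=\nu(t_j)=1$. The ideals $\mI_R,\mI_Q$ are defined by $\nu>0$.

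Differential forms with coefficients, such as $C:=A^*(L;R)$, are completed with respect to $\nu$. Throughout, $|\cdot|$ is the \emph{total} degree, a subscript on a graded module selects a total degree, and coefficients are pulled out of integrals on the left. The complex $\Ah^*(X,L;Q)$ is the kernel of $\int_L$ on $A^*(X;Q)$, and $\Hh^*(X,L;Q)$ is its cohomology.

For a current $\tau$ and a form $\eta$ on $X$ we write $\int_X\tau\wedge\eta=\tau(\eta)$, and
\[
d\tau(\eta)=(-1)^{|\tau|+1}\tau(d\eta),\qquad \langle\tau,\eta\rangle_X=(-1)^{|\eta|}\int_X\tau\wedge\eta.
\]
Push-forward is normalized by $\int\eta\wedge f_*\alpha=\int f^*\eta\wedge\alpha$.

\subsubsection{Moduli spaces and regularity assumptions}
For an $\omega$-tame almost complex structure $J$, let $\M_{k,l}(\beta)$ be the space of stable $J$-holomorphic disks of degree $\beta\in\Pi$ with $k$ cyclically ordered boundary points and $l$ interior points. Its evaluation maps are $evb_j$ and $evi_j$. Let $\M_l(\beta)$, for $\beta\in H_2(X;\Z)$, be the space of stable spheres, with evaluation maps $ev_j$.

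We keep the standing assumptions of~\cite{T}. These spaces are regular and are smooth orbifolds, with corners in the case of disks, and $evb_0,ev_0$ are proper submersions. All $J$ are taken from one connected family $\J$ with these properties. The same properties are assumed for the moduli spaces over the paths $\{J_t\}_{t\in I}$, $I=[0,1]$, that join elements of $\J$.

\subsubsection{Operations}\label{sssec:ops}
Let $\gamma\in(\mI_QA^*(X;Q))_2$ be closed. On any of the moduli spaces, let $\gamma^{[l]}$ be the product of the pull-backs of $\gamma$ at the interior points $1,\ldots,l$. For $k\ge0$ and $\alpha_j\in C$, set
\begin{align*}
\mg_k(\alpha_1,\ldots,\alpha_k)&=\delta_{k,1}d\alpha_1-(-1)^{\sum_jj(|\alpha_j|+1)}\sum_{\beta,l}\frac{T^\beta}{l!}(evb_0)_*\Big(\gamma^{[l]}\wedge\bigwedge_{j=1}^kevb_j^*\alpha_j\Big),\\
\mg_{-1}&=\sum_{\beta,l}\frac{T^\beta}{l!}\int_{\M_{0,l}(\beta)}\gamma^{[l]},\\
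\qg_{\emptyset,0}&=\sum_{\beta,l}(-1)^{w_\s(\beta)}\frac{T^{\varpi(\beta)}}{l!}(ev_0)_*\gamma^{[l]}.
\end{align*}
The first line uses $\M_{k+1,l}(\beta)$. The last uses $\M_{l+1}(\beta)$ and the class $w_\s\in H^2(X;\Z/2)$ determined by $\s$. The degrees are $2-k$, $3-n$ and $4$, respectively. Inserting a form or current $\eta$ at one more marked point in the last line defines $\qg_{\emptyset,1}(\eta)$. For $b\in(\mI_RC)_1$, the open-closed map gives a current on $X$ of degree $n+1$,
\begin{equation}\label{eq:p}
\pbg_{0,0}=\sum_{\beta,k,l}\frac{T^\beta}{\max(k,1)\,l!}(evi_0)_*\Big(\gamma^{[l]}\wedge\bigwedge_{j=1}^kevb_j^*b\Big),
\end{equation}
where the points of $\M_{k,l+1}(\beta)$ are labeled $1,\ldots,k$ and $0,\ldots,l$.

\subsubsection{Bounding chains}
A \textbf{bounding pair} for $J$ consists of a closed $\gamma\in(\mI_Q\Ah^*(X,L;Q))_2$ and an element $b\in(\mI_RC)_1$ such that
\begin{equation}\label{eq:mc}
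\sum_{k\ge0}\mg_k(b^{\otimes k})=c\cdot1,\qquad c\in(\mI_R)_2.
\end{equation}
It is \textbf{separated} if $\int_Lb\in\Lambda[[s_0,\ldots,s_M]]$.

A \textbf{gauge equivalence} from a pair $(\gamma,b)$ for $J$ to a pair $(\gamma',b')$ for $J'$ consists of a path $\{J_t\}$, a closed $\gt\in(\mI_QA^*(I\times X;Q))_2$ with $\int_{I\times L}\gt=0$, and $\bt\in(\mI_RA^*(I\times L;R))_1$. These must restrict to the given data at $t=0,1$, and satisfy~\eqref{eq:mc} for the operations of the path (see Section~\ref{ssec:ops}), with $c$ a closed element of $(\mI_RA^*(I;R))_2$. We then write $(\gamma,b)\sim(\gamma',b')$.

\subsection{Results}
\subsubsection{Cohomologically incompressible Lagrangians}

Suppose $[L]=0\in H_n(X;\R)$, and fix a current $\zeta$ of degree $n-1$ with
\begin{equation}\label{eq:zeta}
d\zeta(\eta)=\int_Li^*\eta,\qquad\eta\in A^n(X).
\end{equation}
For example, take $\zeta=(-1)^n\int_V$ for a smooth chain $V$ bounded by $L$. Set $\zeta(\lambda\eta)=\lambda\zeta(\eta)$ for $\lambda\in R$. By~\eqref{eq:zeta}, the value $\zeta(\gamma)$ depends only on $[\gamma]\in\Hh^*(X,L;Q)$.

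Suppose also that $i^*:H^j(X;\R)\to H^j(L;\R)$ is onto for $j<n$. Fix closed homogeneous forms $\theta_0=1,\theta_1,\ldots,\theta_r$ on $X$ whose restrictions represent a basis of $H^{<n}(L;\R)$. The classifying map of~\cite{T} is
\begin{equation}\label{eq:xi}
\Xi(\gamma,b)=([\gamma],a_0,\ldots,a_r),\qquad a_m=\langle\pbg_{0,0}-(-1)^n\qg_{\emptyset,1}(\zeta),\theta_m\rangle_X.
\end{equation}

\begin{thm}[Classification]\label{thm:A}
Formula~\eqref{eq:xi} defines a bijection
\[
\Xi:\{\text{bounding pairs}\}/\!\sim\;\longrightarrow\;(\mI_Q\Hh^*(X,L;Q))_2\oplus\bigoplus_{m=0}^r(\mI_R)_{1-n+|\theta_m|}.
\]
Moreover, $a_0=\int_Lb+\zeta(\gamma)$. Hence the classes of separated pairs correspond bijectively to the tuples with $a_0-\zeta(\gamma)\in\Lambda[[s_0,\ldots,s_M]]$.
\end{thm}

\begin{rem}
Theorem~1 of~\cite{T} is worded with the separated pairs as domain and the full target above. That wording needs a correction. By the last assertion of Theorem~\ref{thm:A}, it holds precisely when $(\mI_R)_{1-n}\subset\Lambda[[s_0,\ldots,s_M]]$. For instance, if $|t_0|=1-n$, no separated pair has $[\gamma]=0$ and $a_0=t_0$. The existence and uniqueness statements behind it, \cite[Propositions~3.10 and~3.13]{T}, do not mention separatedness, and Theorem~\ref{thm:A} contains both.
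\end{rem}

\begin{rem}
We have made two conventions explicit. The cyclic weight $1/k$ in~\eqref{eq:p} is the one for which $\pbg_{0,0}$ computes bulk derivatives of the superpotential, as it does in~\cite[Section~3.1]{T}. Equation~\eqref{eq:zeta} is written $d\zeta=i_*1$ in~\cite{T}, and we read $i_*1$ as the current $\eta\mapsto\int_Li^*\eta$, following the proof of~\cite[Lemma~2.2]{T}. The push-forward sign convention gives $(-1)^n$ times this current. With that reading, the factor $(-1)^n$ in~\eqref{eq:xi} should be absorbed into $\zeta$.
\end{rem}

\subsubsection{The real spin case}
Let $\phi$ be an anti-symplectic involution of $X$ fixing $L$ pointwise. We use the real setting of~\cite{ST2}, as in~\cite{T}. Thus almost complex structures and paths lie in a connected family $\J_\phi\subset\J$ on which $\phi^*J=-J$, and $\operatorname{Im}(\Id+\phi_*)\subset S_L$. The $t_j$ have even degree, and there is one boundary variable $s$, of degree $1-n$. The involution acts on coefficients by
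\[
\phi^*T^\beta=(-1)^{\mu(\beta)/2}T^\beta,\qquad\phi^*t_j=(-1)^{|t_j|/2}t_j,\qquad\phi^*s=-s.
\]
An element is \textbf{real} if $\phi^*$ acts on it by $-1$. Let
\[
\mP(n)=\{0\le j<n\mid j\equiv0,3,n,n+1\},\qquad\mQ(n)=\{0\le j<n\mid j\equiv0,n+1\},
\]
with congruences modulo $4$.

\begin{thm}[Classification -- real spin case]\label{thm:B}
Suppose that $\s$ comes from a spin structure, $n\not\equiv1\pmod4$, $[L]=0$, and $i^*:H^j(X;\R)\to H^j(L;\R)$ is onto for $j\in\mP(n)$. Let $\theta_0=1,\ldots,\theta_r$ be closed homogeneous forms on $X$ restricting to a basis of $\bigoplus_{j\in\mQ(n)}H^j(L;\R)$. Then~\eqref{eq:xi} defines a bijection
\[
\Xi_\phi:\{\text{real bounding pairs}\}/\!\sim\;\longrightarrow\;(\mI_Q\Hh^*(X,L;Q))_2^{-\phi^*}\oplus\bigoplus_{m=0}^r(\mI_R)_{1-n+|\theta_m|},
\]
where the superscript denotes the real part. The separated pairs are those with $a_0-\zeta(\gamma)\in\Lambda[[s]]$.
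\end{thm}

\subsection{Context}
\subsubsection{Related results}
The classification and the map $\Xi$ are due to Tukachinsky~\cite{T}. She also relates $\Xi$ to bulk derivatives of the superpotential, and suggests that her obstruction argument could be phrased in those terms. The use of the open-closed map to kill obstructions goes back to~\cite[Theorem~3.8.11]{FOOO}, and the correction by $\qg_{\emptyset,1}(\zeta)$ comes from~\cite{GST}. Lemma~\ref{lm:master} below is the standard computation behind the invariance of the superpotential~\cite{Fukaya,ST2,ST3}. More recent work treats non-commutative coefficients~\cite{KS} and constructs the operations without regularity assumptions~\cite{HH}. We do not pursue either extension.

The map $\Psi$ is a variant of the Kuranishi map~\cite{Kuranishi,GM}, and its use over an interval is in the spirit of Getzler's parameterization of Maurer-Cartan simplices~\cite{Getzler}. The algebro-geometric counterpart of our argument is the principle that a semiregularity map kills all obstructions once it is lifted to a nonlinear map with unobstructed target~\cite{Pridham,BLM}.

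What we add is the insertion of $\Xi$ into the Kuranishi map. This removes from the proof in~\cite{T} the two inductions, the gapped monoids, the lemmas on obstruction chains imported from~\cite{ST2}, and the structure equations for current-valued operators from~\cite{GST}. Theorem~\ref{thm:A} is proved from the basic identities of~\cite{ST1}, the Hodge theorem and the contraction principle.

\subsubsection{Application in open Gromov-Witten theory}
Let $s$ be a boundary variable of degree $1-n$. For each bulk class $[\gamma]$, the tuple $([\gamma],s+\zeta(\gamma),0,\ldots,0)$ singles out one class of bounding pairs, and it satisfies $\int_Lb=s$. This is the point-like input from which~\cite{ST3} produces open Gromov-Witten invariants.

\section{Background}

\subsection{Operators}\label{ssec:ops}
We treat a single $J$ and a path $\{J_t\}$ together. Let $B$ be a point or $I$, accordingly, and put
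\[
\mR=A^*(B;R),\qquad\mC=A^*(B\times L;R).
\]
View $\mR$ as a subspace of $\mC$ through the projection $p:B\times L\to B$. Fiber integration $p_*$ is left $\mR$-linear and commutes with $d$. Set $\langle\alpha,\alpha'\rangle=(-1)^{|\alpha'|}p_*(\alpha\wedge\alpha')$.

Let $\gamma\in(\mI_QA^*(B\times X;Q))_2$ be closed. Apply the formulas of Section~\ref{sssec:ops} to the moduli spaces over $B$, with evaluation maps to $B\times L$ and $B\times X$, and with the integral replaced by push-forward to $B$. This defines operations $\mg_k$ on $\mC$ and elements $\mg_{-1}\in\mR$ and $\qg_{\emptyset,0}\in A^*(B\times X;Q)$.

\begin{prop}[{\cite{ST1}}]\label{prop:ST}
The following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:ainf} \textup{($A_\infty$ relations)} For $k\ge0$,
\[
\sum_{\substack{k_1+k_2=k+1\\1\le j\le k_1}}(-1)^{\sum_{q<j}(|\alpha_q|+1)}\mg_{k_1}(\alpha_1,\ldots,\alpha_{j-1},\mg_{k_2}(\alpha_j,\ldots,\alpha_{j+k_2-1}),\ldots,\alpha_k)=0.
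\]
\item\label{it:minus} \textup{(Relation for $k=-1$)} The form $\qg_{\emptyset,0}$ is closed, and
\[
d\mg_{-1}=-\tfrac12\langle\mg_0,\mg_0\rangle+p_*i^*\qg_{\emptyset,0}.
\]
\item\label{it:cyc} \textup{(Cyclic symmetry)} For $k\ge1$ and $|b|=1$,
\[
\langle\mg_k(\alpha_1,\ldots,\alpha_k),b\rangle=\langle\mg_k(b,\alpha_1,\ldots,\alpha_{k-1}),\alpha_k\rangle+\delta_{k,1}d\langle\alpha_1,b\rangle.
\]
\item\label{it:zero} \textup{(Energy zero)} The $\beta_0$ parts of $\mg_0$, $\mg_1(\alpha)$ and $\mg_2(\alpha,\alpha')$ are $-i^*\gamma$, $d\alpha$ and $(-1)^{|\alpha|}\alpha\wedge\alpha'$. For $k\ge3$ the $\beta_0$ part of $\mg_k$ is zero.
\item\label{it:unit} \textup{(Unit and top degree)} For $k\ge0$ and $\beta\ne\beta_0$, the $\beta$ part of $\mg_k$ vanishes if one of its inputs lies in $\mR$, and its values always lie in $\ker p_*$.
\item\label{it:res} \textup{(Restriction)} For $B=I$, restriction to $t=0$ or $t=1$ carries $\mg_k$, $k\ge-1$, and $\qg_{\emptyset,0}$ to the corresponding objects for $J_t$ and $\gamma|_t$.
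\item\label{it:fund} \textup{(Fundamental class)} Let $B$ be a point and $\epsilon$ a variable of degree $2$. Modulo $\epsilon^2$, replacing $\gamma$ by $\gamma+\epsilon\cdot1$ adds $-\epsilon$ to $\mg_0$, adds $\epsilon\gamma$ to $\qg_{\emptyset,0}$, and leaves the other $\mg_k$, $k\ge-1$, unchanged.
\end{enumerate}
\end{prop}

See~\cite[Propositions~2.4, 2.5 and Section~3]{ST1} for a point and~\cite[Section~4]{ST1} for an interval. The identities are proved there for multilinear operators with arbitrary forms as interior inputs. We have set all $l$ interior inputs equal to $\gamma$ and summed with weights $1/l!$. In particular, no condition on $i^*\gamma$ is needed, and neither are our topological assumptions on $L$.

For $b\in(\mI_R\mC)_1$, define the curvature and the deformed differential by
\[
F(b)=F(\gamma,b)=\sum_{k\ge0}\mg_k(b^{\otimes k}),\qquad d_b\alpha=\sum_{j,k\ge0}\mg_{j+k+1}(b^{\otimes j},\alpha,b^{\otimes k}).
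\]
Parts~\ref{it:ainf},~\ref{it:zero} and~\ref{it:unit} give
\begin{equation}\label{eq:bianchi}
d_bF(b)=0,\qquad d_bf=df+(-1)^{|f|}f\wedge b-b\wedge f=df\quad(f\in\mR).
\end{equation}
Call $b$ \textbf{bounding} if $F(b)\in\mR$. In that case $F(b)$ has degree $2$ and positive valuation, and it is closed by~\eqref{eq:bianchi}. So this is exactly the Maurer-Cartan condition in the definitions of bounding pairs and of gauge equivalence.

\subsection{The superpotential}\label{ssec:omega}
Extend $\zeta$ to a left $\mR$-linear map $A^*(B\times X;R)\to\mR$ by applying it in the $X$ direction. Equation~\eqref{eq:zeta} says that $\zeta(d\eta)=(-1)^n\int_Li^*\eta$ for $\eta\in A^n(X)$, so in general
\begin{equation}\label{eq:stokes}
\zeta(d\eta)=d\big(\zeta(\eta)\big)+(-1)^{|\eta|}p_*i^*\eta.
\end{equation}
For any $b\in(\mI_R\mC)_1$, bounding or not, define
\[
\Omega(\gamma,b)=\mg_{-1}+\zeta(\qg_{\emptyset,0})+\sum_{k\ge0}\frac1{k+1}\langle\mg_k(b^{\otimes k}),b\rangle\in\mR_{3-n}.
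\]

\begin{lm}\label{lm:master}
$d\Omega(\gamma,b)=-\frac12\,p_*\big(F(b)\wedge F(b)\big)$.
\end{lm}
\begin{proof}
Write $F_k=\mg_k(b^{\otimes k})$. These elements have degree $2$, so $\langle F_j,F_k\rangle=p_*(F_j\wedge F_k)$ is symmetric in $j,k$. Pair the $A_\infty$ relation for $b^{\otimes k}$ with $b$, and rotate each term by Proposition~\ref{prop:ST}\ref{it:cyc} until $F_{k_2}$ occupies the second slot of the pairing. This gives
\[
d\langle F_k,b\rangle=-\sum_{k_1+k_2=k+1}k_1\langle F_{k_1},F_{k_2}\rangle=-\frac{k+1}2\sum_{k_1+k_2=k+1}\langle F_{k_1},F_{k_2}\rangle,
\]
where $k_1,k_2\ge0$. By Proposition~\ref{prop:ST}\ref{it:minus} and~\eqref{eq:stokes}, the first two terms of $\Omega$ contribute the remaining summand $-\frac12\langle F_0,F_0\rangle$.
\end{proof}

We now differentiate in the direction of $\theta_m$, pulled back to $B\times X$. Adjoin to $Q$ and $R$ a variable $\epsilon$ of degree $2-|\theta_m|$. Define $\Phi_m(b)\in\mR_{1-n+|\theta_m|}$ and $\Theta_m(b)\in\mC$ by the following congruences modulo $\epsilon^2$:
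\begin{align*}
\Omega(\gamma+\epsilon\theta_m,b)&\equiv\Omega(\gamma,b)+(-1)^{|\theta_m|}\epsilon\,\Phi_m(b),\\
F(\gamma+\epsilon\theta_m,b)&\equiv F(\gamma,b)-\epsilon\,\Theta_m(b).
\end{align*}
Let $\Phi=(\Phi_0,\ldots,\Phi_r)$, and define $P,P_b:\mC\to\mR^{r+1}$ by
\[
P\alpha=\big(p_*(\alpha\wedge i^*\theta_m)\big)_m,\qquad P_b\alpha=\big(p_*(\alpha\wedge\Theta_m(b))\big)_m.
\]
The map $P$ commutes with $d$, and $P(\mR)=0$ because $|\theta_m|<n$.

\begin{lm}\label{lm:dphi}
We have $d\Phi(b)=P_bF(b)$ and $P_b(\mR)=0$. Moreover, $\nu(\Theta_m(b)-i^*\theta_m)>0$.
\end{lm}
\begin{proof}
The first identity is the coefficient of $\epsilon$ in Lemma~\ref{lm:master} for $\gamma+\epsilon\theta_m$. By Proposition~\ref{prop:ST}\ref{it:zero}, the difference $\Theta_m(b)-i^*\theta_m$ consists of terms with $\beta\ne\beta_0$. These have positive valuation, and $p_*$ kills them by Proposition~\ref{prop:ST}\ref{it:unit}. Hence $P_b(\mR)=P(\mR)=0$.
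\end{proof}

The next lemma only unwinds definitions. It lets us work with $\Phi$ in place of $\Xi$.

\begin{lm}\label{lm:xi}
If $B$ is a point, the components in~\eqref{eq:xi} are $a_m=(-1)^{(n+1)|\theta_m|}\Phi_m(b)$. Also, $a_0=\int_Lb+\zeta(\gamma)$.
\end{lm}
\begin{proof}
The minus sign in $\mg_{k-1}(b^{\otimes k-1})$ cancels the sign of pairing with $b$. So the projection formula, with boundary points relabeled $1,\ldots,k$, gives
\[
\Omega(\gamma,b)=\tfrac12\langle db,b\rangle+\sum_{\beta,k,l}\frac{T^\beta}{\max(k,1)\,l!}\int_{\M_{k,l}(\beta)}\gamma^{[l]}\wedge\bigwedge_{j=1}^kevb_j^*b+\zeta(\qg_{\emptyset,0}).
\]
Substitute $\gamma+\epsilon\theta_m$ and take the coefficient of $\epsilon$, using the symmetry of the interior marked points. The sum yields $\int_X\theta_m\wedge\pbg_{0,0}$. The last term yields
\[
\zeta(\qg_{\emptyset,1}(\theta_m))=(-1)^{n+1}\int_X\qg_{\emptyset,1}(\theta_m)\wedge\zeta=-(-1)^n\int_X\theta_m\wedge\qg_{\emptyset,1}(\zeta).
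\]
For $|\tau|=n+1$ we have $\int_X\theta_m\wedge\tau=(-1)^{n|\theta_m|}\langle\tau,\theta_m\rangle_X$, and the first claim follows. For $\theta_0=1$, Proposition~\ref{prop:ST}\ref{it:fund} gives $\Phi_0(b)=\langle-1,b\rangle+\zeta(\gamma)=\int_Lb+\zeta(\gamma)$.
\end{proof}

\section{Proof of the classification theorem}\label{sec:proof}

\subsection{Linearization}\label{ssec:lin}
Fix a metric on $L$ and a point $z\in L$. By Poincar\'e duality and the choice of the $\theta_m$, the harmonic forms of positive degree have a basis $\bar b_0,\ldots,\bar b_r$ with $\int_L\bar b_m\wedge i^*\theta_\ell=\delta_{m,\ell}$. Define chain maps
\[
\iota:\mR^{r+1}\to\mC,\quad\iota(a)=\sum_ma_m\bar b_m,\qquad\qquad e:\mC\to\mR\subset\mC,\quad e\alpha=\alpha|_{B\times\{z\}}.
\]
Then $P\iota=\Id$, the map $e$ is a projection onto $\mR$, and the chain map $\pi=e+\iota P$ fixes every harmonic form.

Let $H$ be the harmonic projection, $G$ the Green operator and $h_0=d^*G$, so that $dh_0+h_0d=\Id-H$. These operators are continuous in the $C^\infty$ topology, so they act on smooth families of forms and commute with $\partial_t$. Extend them to $\mC$, letting $h_0$ anticommute with $dt$ and with odd coefficients. The identity $dh_0+h_0d=\Id-H$ then holds on $\mC$. Since $(\Id-\pi)H=0$, the operator $h=(\Id-\pi)h_0$ satisfies
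\begin{equation}\label{eq:hodge}
\Id=e+dh+hd+\iota P,\qquad h(\mR)=0.
\end{equation}
None of the operators $d,e,h,\iota,P$ lowers valuations. Define
\begin{equation}\label{eq:psi}
\begin{aligned}
\Psi(b)&=eb+dhb+hF(b)+\iota\Phi(b)\\
&=b+h\big(F(b)-db\big)+\iota\big(\Phi(b)-Pb\big).
\end{aligned}
\end{equation}
By Proposition~\ref{prop:ST}\ref{it:res}, the maps $\Phi$ and $\Psi$ commute with restriction from $I$ to its endpoints.

\begin{prop}\label{prop:lin}
The map $\Psi$ has the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item It is a bijection of $(\mI_R\mC)_1$ onto itself.
\item An element $b$ is bounding if and only if $d\Psi(b)\in\mR$. When $B$ is a point, this means $d\Psi(b)=0$.
\item If $B$ is a point and $b$ is bounding, then $P\Psi(b)=\Phi(b)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Gromov compactness, every sufficiently small $\delta>0$ is less than $\nu(\gamma)$ and less than the area of every nonconstant holomorphic disk or sphere over $B$. Each term of $F(b)$ or $\Phi(b)$ is multilinear in $k$ copies of $b$ and $l$ copies of $\gamma$, for some $k,l$. By stability and Proposition~\ref{prop:ST}\ref{it:zero}, the only terms of zero area with $k\le1$ and $l=0$ are $db$ and $Pb$. These are subtracted in~\eqref{eq:psi}. Therefore $\mathcal N=\Psi-\Id$ satisfies
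\[
\nu(\mathcal N(b))\ge\delta,\qquad\nu(\mathcal N(b)-\mathcal N(b'))\ge\nu(b-b')+\delta
\]
on the complete space $U_\delta=\{b\in\mC_1\mid\nu(b)\ge\delta\}$. For each $x\in U_\delta$, the contraction $b\mapsto x-\mathcal N(b)$ has exactly one fixed point in $U_\delta$. So $\Psi$ is a bijection of $U_\delta$. As $\delta\to0$, these sets increase to $(\mI_R\mC)_1$.

(2) Write $F=F(b)$ and consider the linear operator
\[
K=dh+hd_b+\iota P_b.
\]
Since $d_bF=0$ and $d\Phi(b)=P_bF$, the first line of~\eqref{eq:psi} gives
\[
d\Psi(b)=e\,db+KF.
\]
The operator $K$ kills $\mR$, by~\eqref{eq:bianchi},~\eqref{eq:hodge} and Lemma~\ref{lm:dphi}. Also, by~\eqref{eq:hodge},
\[
K=\Id-e+E,\qquad E=h(d_b-d)+\iota(P_b-P).
\]
The operator $E$ strictly raises the valuation of every nonzero element, by Proposition~\ref{prop:ST}\ref{it:zero} and Lemma~\ref{lm:dphi}. Put $u=F-eF$. Then $KF=Ku$ and $eu=0$, so
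\begin{equation}\label{eq:key}
(\Id-e)\,d\Psi(b)=u+(\Id-e)Eu.
\end{equation}
The right-hand side has the same valuation as $u$. Hence the left-hand side vanishes if and only if $u=0$. That is, $d\Psi(b)\in\mR$ if and only if $F\in\mR$. When $B$ is a point, an exact form lying in $R$ is zero, as it has no $0$-form component.

(3) Apply $P$ to the first line of~\eqref{eq:psi}, and use $Pe=0$, $Pd=0$, $hF(b)=0$ and $P\iota=\Id$.
\end{proof}

In the rest of this section, primes mark the maps associated to $(J',\gamma')$, and tildes mark those associated to $(\{J_t\},\gt)$.

\subsection{Well-definedness of the classifying map}\label{ssec:wd}
Let $(\gt,\bt)$ be a gauge equivalence from $(\gamma,b)$ to $(\gamma',b')$. Write $\gt=\gamma_t+dt\wedge\xi_t$ and $\xi=\int_0^1\xi_t\,dt$. Since $\gt$ is closed, $\gamma'-\gamma=d\xi$. Since $\int_L\xi=\pm\int_{I\times L}\gt=0$, we get $[\gamma]=[\gamma']$. Lemma~\ref{lm:dphi} gives $d\widetilde\Phi(\bt)=0$, because $\widetilde F(\bt)\in\mR$. Restricting to the endpoints, we obtain $\Phi(b)=\Phi'(b')$.

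\subsection{Surjectivity of the classifying map}\label{ssec:surj}
Represent a given class in $(\mI_Q\Hh^*(X,L;Q))_2$ by a closed $\gamma\in(\mI_Q\Ah^*(X,L;Q))_2$, and let $a\in\bigoplus_m(\mI_R)_{1-n+|\theta_m|}$. The form $\iota(a)\in(\mI_RC)_1$ is closed. By Proposition~\ref{prop:lin}, the element $b=\Psi^{-1}(\iota(a))$ is bounding, and $\Phi(b)=P\iota(a)=a$.

\subsection{Injectivity of the classifying map}\label{ssec:inj}
Let $(\gamma,b)$ and $(\gamma',b')$ be bounding pairs for $J$ and $J'$ with $[\gamma]=[\gamma']$ and $\Phi(b)=\Phi'(b')$. Choose a path $\{J_t\}$ from $J$ to $J'$, and $\xi\in(\mI_Q\Ah^*(X,L;Q))_1$ with $d\xi=\gamma'-\gamma$. The form $\gt=\gamma+d(t\xi)$ is closed, joins $\gamma$ to $\gamma'$, and satisfies $p_*i^*\gt=0$.

By Proposition~\ref{prop:lin}, the forms $x=\Psi(b)$ and $x'=\Psi'(b')$ are closed, and $y=x'-x$ satisfies $Py=0$. So~\eqref{eq:hodge} gives $y=ey+dhy$. Consequently
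\[
\xt=x+t\,ey+d(t\,hy)\in(\mI_RA^*(I\times L;R))_1
\]
joins $x$ to $x'$, and $d\xt=dt\wedge ey\in A^*(I;R)$. By Proposition~\ref{prop:lin} over $I$, the element $\bt=\widetilde\Psi^{-1}(\xt)$ is bounding. Its restrictions to $t=0,1$ are $\Psi^{-1}(x)=b$ and $(\Psi')^{-1}(x')=b'$. Thus $(\gamma,b)\sim(\gamma',b')$.

\subsection{Proof of Theorem~\ref{thm:A}}
Sections~\ref{ssec:wd}--\ref{ssec:inj} show that $(\gamma,b)\mapsto([\gamma],\Phi(b))$ induces a bijection from gauge equivalence classes to the stated target. By Lemma~\ref{lm:xi}, this map agrees with $\Xi$ up to a fixed sign in each component, and $a_0=\int_Lb+\zeta(\gamma)$.\qed

\section{The real setting}

We adopt the hypotheses of Theorem~\ref{thm:B}. All congruences are modulo $4$.

\subsection{Preliminaries}
The involution enters through two facts from~\cite{ST2}. The first is a count of degrees of monomials. The second is the sign computation for conjugation of disks.

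\begin{lm}[{\cite[Lemmas~4.8, 4.6, 4.14 and Section~5.5]{ST2}}]\label{lm:real}
A monomial of $R$ is real if and only if its degree is congruent to $2$ or $1-n$. If $\gamma$ and $b$ are real, then so is $F(\gamma,b)$, both for $J\in\J_\phi$ and for a path in $\J_\phi$.
\end{lm}

Since $\phi$ fixes $L$, it acts on $\mC$ through the coefficients alone. Let $\rho=\frac12(\Id-\phi^*)$ be the projection onto the real part. Call a degree \emph{relevant} if it is congruent to $0$, $3$, $n$ or $n+1$. This condition is preserved by $j\mapsto n-j$. Let $H^\circ$ be the harmonic projection in the degrees that are not relevant, extended by zero in the others.

By Lemma~\ref{lm:real}, a real element of $C_1$ has form degrees congruent to $3$ or $n$. A real element of $\mC_2$ has form degrees congruent to $0$ or $n+1$, so its degrees along $L$ are relevant whether or not $dt$ is present. Therefore
\begin{equation}\label{eq:irrel}
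H^\circ\text{ kills the real elements of }C_1\text{ and of }\mC_2.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:B}}
Extend $\theta_0,\ldots,\theta_r$ to closed homogeneous forms $\theta_0,\ldots,\theta_{r'}$ restricting to a basis of $\bigoplus_{j\in\mP(n)}H^j(L;\R)$. Define $\Phi,P,P_b,\iota$ using this longer list. The dual forms $\bar b_m$ now span the harmonic forms of positive relevant degree, so $\pi=e+H^\circ+\iota P$ fixes all harmonic forms. With $h=(\Id-\pi)h_0$, identity~\eqref{eq:hodge} becomes
\begin{equation}\label{eq:rehodge}
\Id=e+H^\circ+dh+hd+\iota P.
\end{equation}
The operators $d,e,H^\circ,h,\iota,P$ commute with $\rho$. For real $\gamma$ and $b$, put
\[
\Psi_\phi(b)=eb+H^\circ b+dhb+hF(b)+\iota\rho\Phi(b).
\]
This is real by Lemma~\ref{lm:real}. We check that Proposition~\ref{prop:lin} holds on real elements, with $\Psi_\phi$ and $\rho\Phi$ in place of $\Psi$ and $\Phi$.

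For (1), the difference $\Psi_\phi(b)-b=h(F(b)-db)+\iota\rho(\Phi(b)-Pb)$ obeys the same estimates as before, on the closed set of real elements of $U_\delta$.

For (2), the elements $db$, $F$ and $u=F-eF$ are real of degree $2$, so $\rho$ fixes them and $H^\circ$ kills them. Hence $d\Psi_\phi(b)=e\,db+\rho KF$, where now $K=\Id-e-H^\circ+E$. Equation~\eqref{eq:key} becomes
\[
(\Id-e)\,d\Psi_\phi(b)=u+(\Id-e)\rho Eu,
\]
and again the right-hand side vanishes if and only if $u=0$.

For (3), the additional term $H^\circ b$ vanishes by~\eqref{eq:irrel}.

When $B$ is a point, $\Phi_m(b)\in R$ has degree $1-n+|\theta_m|$. This is congruent to $2$ or $1-n$ exactly when $|\theta_m|\in\mQ(n)$, that is, when $m\le r$. So
\[
\rho\Phi(b)=(\Phi_0(b),\ldots,\Phi_r(b),0,\ldots,0),
\]
and $(a,0)$ is real for every $a\in\bigoplus_{m\le r}(\mI_R)_{1-n+|\theta_m|}$.

Well-definedness was proved in Section~\ref{ssec:wd}, which does not use incompressibility. For surjectivity, represent a real bulk class by a real $\gamma$, by taking the real part of any representative, and set $b=\Psi_\phi^{-1}(\iota(a,0))$. For injectivity, follow Section~\ref{ssec:inj} with $\Psi_\phi$, a path in $\J_\phi$, and $\xi$ replaced by its real part. The form $y$ is real, so~\eqref{eq:irrel} and~\eqref{eq:rehodge} still give $y=ey+dhy$. Then $\xt$ is real, and $\widetilde\Psi_\phi^{-1}(\xt)$ is the required gauge equivalence. Finally, Lemma~\ref{lm:xi} identifies the resulting bijection with $\Xi_\phi$ up to signs and gives the description of the separated pairs.\qed

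\end{document}
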